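\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\hSLE}{hSLE}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LT}{\mathcal{T}}
\newcommand{\LS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}

\title{Hypergeometric SLE$_8$ by Loop Erasure:\\
A Short Proof of the Convergence of UST in Topological Rectangles}
\author{Claude}
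\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han, Liu and Wu proved that the Peano curves of the uniform spanning tree (UST) in a topological rectangle with alternating boundary conditions converge to hypergeometric $\SLE_8$. We give a shorter proof. Under a monotone coupling, each of these curves is obtained by erasing loops from a Peano curve with Dobrushin boundary conditions. Tightness is then immediate, and the limit inherits its regularity from $\SLE_8$. The driving function is read off from three Laurent coefficients of one observable. We also recover the continuity and reversibility of $\hSLE_8(\nu)$ for $\nu\ge0$, and the scaling limit of the branch that joins the two wired arcs.
\end{abstract}

\tableofcontents

\section{Introduction}

The uniform spanning tree was one of the models that led Schramm~\cite{Sch00} to define $\SLE_\kappa$. Lawler, Schramm and Werner~\cite{LSW04} proved that its Peano curve converges to $\SLE_8$ under Dobrushin boundary conditions, where one boundary arc is wired and the other is free. Such a proof has two halves: a compactness argument, and a martingale that identifies the limit. For the Peano curve the first half is delicate. The usual crossing condition fails~\cite[Section~4.6]{KS17}, and \cite{LSW04} relies instead on Schramm's theorem that the trunk of the tree avoids the trunk of its dual.

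A \emph{quad} $(\Omega;a,b,c,d)$ is a bounded simply connected domain with locally connected boundary and four boundary points in counterclockwise order. We write $(ab)$ and $[ab]$ for the open and closed counterclockwise arcs from $a$ to $b$. We write $f$ for the conformal map from $\Omega$ onto a rectangle that sends $(a,b,c,d)$ to the corners $(0,1,1+iK,iK)$.

Han, Liu and Wu~\cite{HLW20} found the scaling limit of the UST in a quad with alternating boundary conditions, confirming a prediction of Dub\'edat~\cite{Dub06}. To obtain compactness, they rebuild the analysis of trunks for the new boundary conditions. Their results were later extended to polygons~\cite{LPW25,LW23} and to trees arising from dimers~\cite{BL23}.

In this article we deduce compactness from the \emph{statement} of the Dobrushin theorem, without reopening its proof. We reprove Theorems~1.1, 1.4 and~1.5 of~\cite{HLW20} under the same hypotheses. They appear below as Theorems~\ref{thm:hsle}, \ref{thm:main} and~\ref{thm:lerw}. The main one is Theorem~\ref{thm:main}, and the other two are derived from it.

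\subsection{Hypergeometric SLE with $\kappa=8$}

Variants of SLE with a hypergeometric drift appear in~\cite{Zha10,Qia18,Wu20}. We use the process $\hSLE_\kappa(\nu)$ of~\cite{Wu20}, recalled in Section~\ref{sec:pre}, and write $\hSLE_8$ for $\hSLE_8(0)$.

\begin{theorem}\label{thm:hsle}
Let $\nu\ge0$ and $x_1<x_2<x_3<x_4$. Almost surely, $\hSLE_8(\nu)$ in $\HH$ from $x_1$ to $x_4$ with marked points $(x_2,x_3)$ is generated by a continuous curve. The time-reversal of this curve is an $\hSLE_8(\nu)$ from $x_4$ to $x_1$ with marked points $(x_3,x_2)$.
\end{theorem}

\subsection{Uniform spanning tree (UST)}

\paragraph{Discrete quads.}
A discrete quad $(\Omega_\delta;a_\delta,b_\delta,c_\delta,d_\delta)$ is bounded by two \emph{wired} arcs $(a_\delta b_\delta)$, $(c_\delta d_\delta)$ on $\delta\Z^2$ and two \emph{free} arcs $(b_\delta c_\delta)$, $(d_\delta a_\delta)$ on the dual lattice. An arc may touch itself, and consecutive arcs are joined by short diagonal segments. A discrete Dobrushin domain is defined in the same way, with one arc of each kind.

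Let $G_\delta$ be the graph of primal edges in $\Omega_\delta$, with each wired arc contracted to its own vertex. Let $\LT_\delta$ be the UST of $G_\delta$, and let $\gamma^M_\delta$ be its branch from $(a_\delta b_\delta)$ to $(c_\delta d_\delta)$. The dual configuration consists of two trees, $\LT^L_\delta\supset(d_\delta a_\delta)$ and $\LT^R_\delta\supset(b_\delta c_\delta)$. Their contours are the \emph{Peano curves}: $\eta^L_\delta$ from $a_\delta$ to $d_\delta$, and $\eta^R_\delta$ from $b_\delta$ to $c_\delta$. As in~\cite{LSW04}, we draw them as simple paths on $(\frac\delta4+\frac\delta2\Z)^2$. Drawing them on the medial lattice moves them by $O(\delta)$.

\paragraph{Convergence.}
Curves are compared in the uniform distance $\mathbf d$ modulo reparameterization. The boundaries are assumed to converge in the following sense:
\begin{equation}\label{eq:approx}
\mathbf d\big((a_\delta b_\delta),(ab)\big)\le C\delta,\quad\text{and likewise for every other arc.}
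\end{equation}

\begin{theorem}\label{thm:main}
Let $(\Omega;a,b,c,d)$ be a quad whose boundary is a simple $C^1$ curve, approximated as in~\eqref{eq:approx}. Then $(\eta^L_\delta;\gamma^M_\delta;\eta^R_\delta)$ converges in law to a triple $(\eta^L;\gamma^M;\eta^R)$ with the following properties, which determine its law.
\begin{enumerate}
\item[(1)] $\eta^L$ is an $\hSLE_8$ in $\Omega$ from $a$ to $d$ with marked points $(b,c)$.
\item[(2)] $\gamma^M=\eta^L\cap\eta^R$ is a simple curve from a point $X^M\in(ab)$ to a point $Y^M\in(cd)$, and otherwise lies in $\Omega$.
\item[(3)] Let $\Omega^L$ and $\Omega^R$ be the components of $\Omega\setminus\gamma^M$ adjacent to $(da)$ and $(bc)$. Given $\gamma^M$, the curves $\eta^L$ and $\eta^R$ are independent $\SLE_8$ curves, in $\Omega^L$ from $a$ to $d$ and in $\Omega^R$ from $b$ to $c$. Given $\eta^L$, the curve $\eta^R$ is an $\SLE_8$ in $\Omega\setminus\eta^L$.
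\end{enumerate}
\end{theorem}

The proof occupies Section~\ref{sec:ust} and rests on three observations.
\begin{itemize}
\item By the Feder--Mihail inequality, $\LT^L_\delta$ can be realized as a subtree of a dual tree with Dobrushin boundary conditions. So $\eta^L_\delta$ is a Dobrushin Peano curve with some loops erased, and erasing loops preserves tightness.
\item The effective resistance between the wired arcs is a supermartingale, which keeps $\eta^L_\delta$ away from $[bc]$. Every erased loop reaches $[bc]$, so boundedly many are erased. Thus $\eta^L$ is an $\SLE_8$ with finitely many loops removed.
\item Expanding the observable at $d$ shows that $\eta^L$ is an $\SLE_8(2,2)$ weighted by an elliptic period.
\end{itemize}
The first two replace Appendix~C of~\cite{HLW20}. We need no trunks, no Beurling estimate at a reflecting boundary, and no quasi-loop estimate for loop-erased walk. The third replaces the It\^o calculus with incomplete elliptic integrals.

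Our observable is the real part of the one in~\cite{HLW20}, where it is attributed to Smirnov, and the resistance is a boundary value of its imaginary part. Expansion at the target is Smirnov's method~\cite{Smi06}, and periods occur as partition functions in~\cite{Dub06,LPW25}. A coupling of boundary conditions is used in~\cite{BLR20} to pass from the Dobrushin tree to the wired tree. To our knowledge, the loop-erasure description of $\eta^L_\delta$, and its use in place of trunks, are new.

\subsection{Loop-erased random walk (LERW)}

\begin{theorem}\label{thm:lerw}
In the setting of Theorem~\ref{thm:main}, the point $f(X^M)$ is uniform on $(0,1)$. Given $X^M$, the curve $\gamma^M$ is an $\SLE_2(-1,-1;-1,-1)$ from $X^M$ with force points $(d,a;b,c)$, stopped on hitting $(cd)$. The pair $(f(X^M),\Re f(Y^M))$ has density
\begin{equation}\label{eq:rho}
\rho_K(x,y)=\frac{\pi}{4K}\sum_{n\in\Z}\sum_{\pm}\cosh^{-2}\Big(\frac{\pi}{2K}(x\pm y-2n)\Big),\qquad x,y\in(0,1).
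\end{equation}
\end{theorem}

In Section~\ref{sec:lerw} we use the same martingale as~\cite{HLW20}, who build on~\cite{Zha08,CW21}. Our shortcut is an algebraic formula for it, which makes their partial differential equation for the Poisson kernel unnecessary.

\section{Preliminaries on SLE}\label{sec:pre}

\paragraph{Loewner chain.}
A continuous function $W$ drives the maps $g_t$ defined by $\partial_tg_t=2/(g_t-W_t)$ and $g_0(z)=z$. The map $g_t$ sends the complement of a hull $K_t$ onto $\HH$, and $g_t(z)=z+2t/z+O(z^{-2})$. We call $t$ the capacity of $K_t$. The hull of a curve is what remains of $\HH$ after removing the unbounded component of the complement of the curve.

\begin{lemma}\label{lem:loewner}
Let $\eta_n:[0,1)\to\overline\HH$ be simple curves that meet $\R$ only at time $0$, with driving functions $W^n$. Suppose that $\eta_n\to\eta$ locally uniformly, and let $\ell(s)$ be the capacity of the hull of $\eta[0,s]$.
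\begin{enumerate}
\item[(1)] If $\ell$ is strictly increasing, then $\eta$ has a continuous driving function $W$. In the capacity parameterization, $\eta_n\to\eta$ and $W^n\to W$ locally uniformly.
\item[(2)] Suppose that $W^n\to W$ locally uniformly, where $W$ drives a curve $\xi$ with hulls $K_t=\xi[0,t]$. If $\eta[s,t]\not\subset\eta[0,s]\cup\R$ for all $s<t$, then $\eta=\xi\circ\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
After mapping out $\eta_n[0,s]$, the arc $\eta_n(s,t]$ has diameter $O((\diam\eta_n[s,t])^{1/2})$ by Beurling's estimate~\cite[Lemma~4.1]{Law05}. This diameter controls the increments of the capacity and of the driving function~\cite[Lemma~2.1]{LSW04}. So both are locally equicontinuous in $s$. The hull of $\eta_n[0,s]$ converges to that of $\eta[0,s]$ in the Carath\'eodory sense. Hence the capacities converge locally uniformly to $\ell$, which is continuous.

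In case (1), the $W^n$ are therefore equicontinuous in capacity time. Every subsequential limit drives the hulls of $\eta$, and the hulls determine the driving function.

In case (2), the hull of $\eta[0,s]$ is $K_{\ell(s)}$. The tip $\xi(\ell(s))$ lies on the boundary of $\HH\setminus K_{\ell(s)}$, hence in $\eta[0,s]\cup\R$. Since this holds for all $s$, we get $\eta[0,s]\cap\HH=\xi[0,\ell(s)]\cap\HH$. For $t>s$, a point of $\eta[s,t]$ outside $\eta[0,s]\cup\R$ must then belong to $\xi[\ell(s),\ell(t)]$. Letting $t\downarrow s$ gives $\eta(s)=\xi(\ell(s))$.
\end{proof}

\paragraph{$\SLE_8$.}
We use the following standard consequences of~\cite{LSW04}. The process $\SLE_8$ is a continuous curve $\xi$ that reaches its target only at the end. It fills the domain, so that $K_t=\xi[0,t]$ for all $t$, and it is reversible.

\begin{lemma}\label{lem:cells}
Let $\xi:[0,1]\to\overline\Omega$ be an $\SLE_8$ in a Jordan domain. Almost surely, for all $s<t$, the open set $U(s,t):=\Omega\setminus(\xi[0,s]\cup\xi[t,1])$ is connected and is a dense subset of $\xi[s,t]$.
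\end{lemma}

\begin{proof}
The complement of a proper initial segment of $\SLE_8$ is nonempty and connected. If $s$ corresponds to a rational capacity, then $\xi[s,1]$ is an $\SLE_8$ in $\Omega\setminus\xi[0,s]$, and so is its time-reversal. Hence $U(s,t)$ is nonempty and connected for all $t>s$. A general $U(s,t)$ is an increasing union of such sets $U(s',t)$, with $s'\downarrow s$. It lies in $\xi[s,t]$ because $\xi$ fills $\Omega$. It is dense there because it contains $U(s',t')\subset\xi[s',t']$ for every subinterval $[s',t']$.
\end{proof}

\paragraph{Hypergeometric SLE.}
Fix $0<x<y$ and put
\[
X_t=g_t(x),\quad Y_t=g_t(y),\quad Z_t=\frac{X_t-W_t}{Y_t-W_t},\quad
F_\nu(z)={}_2F_1\Big(\frac{\nu+2}4,\frac12,\frac{\nu+4}4;z\Big).
\]
The process $\hSLE_8(\nu)$ from $0$ to $\infty$ with marked points $(x,y)$ is driven by
\begin{equation}\label{eq:sde}
dW_t=\sqrt8\,dB_t+\Big(\frac{\nu+2}{W_t-X_t}-\frac{\nu+2}{W_t-Y_t}-8\,\frac{F_\nu'(Z_t)}{F_\nu(Z_t)}\,\frac{1-Z_t}{Y_t-W_t}\Big)dt,\qquad W_0=0.
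\end{equation}
This equation has a unique solution up to the swallowing time $\tau$ of $x$. For $\nu\ge0$ we shall see that the curve is continuous at $\tau$ and swallows $y$ at the same time. After $\tau$, it continues by definition as an $\SLE_8$ in the remaining domain. In other quads the process is defined by conformal mapping. By It\^o's formula and the hypergeometric equation, \eqref{eq:sde} describes $\SLE_8$ weighted by the local martingale
\begin{equation}\label{eq:weight}
M^\nu_t=J_t^{(\nu^2-4)/32}Z_t^{(\nu+2)/8}F_\nu(Z_t),\qquad J_t=\frac{g_t'(x)g_t'(y)}{(Y_t-X_t)^2}.
\end{equation}

\section{Convergence of UST in quads}\label{sec:ust}

\subsection{UST with Dobrushin boundary conditions}

The proof of Theorem~\ref{thm:main} takes two results as input. The first is also an input of~\cite{HLW20}, and we state it in the form used there.

\begin{theorem}[{\cite[Theorems~4.4, 4.7 and~4.8]{LSW04}}]\label{thm:lsw}
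Consider the Peano curves of the UST in a sequence of discrete Dobrushin domains.
\begin{enumerate}
\item[(1)] If the domains converge as in~\eqref{eq:approx} to a Dobrushin domain with simple $C^1$ boundary, then the curves converge in law to $\SLE_8$ in the metric $\mathbf d$.
\item[(2)] Suppose only that the marked domains converge in the Carath\'eodory sense, and normalize their maps onto $(\HH;0,\infty)$ so that these converge. Then the driving functions converge in law, locally uniformly, to $\sqrt8B$.
\end{enumerate}
\end{theorem}

The second combines the inequality of Feder and Mihail with Strassen's theorem.

\begin{theorem}[{\cite{FM92}; see \cite[Section~10.2]{LP16}}]\label{thm:fm}
Let $H$ be a connected subgraph of a finite connected graph $G$. A UST $\LT$ of $G$ and a UST $\LS$ of $H$ can be coupled so that every edge of $\LT$ that lies in $H$ belongs to $\LS$.
\end{theorem}

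\subsection{UST in quads: tightness}

We work in the setting of Theorem~\ref{thm:main}, and drop the superscript from $\gamma^M$. Every statement about $\eta^L$ has a mirror image for $\eta^R$.

\begin{proposition}\label{prop:erase}
There are discrete Dobrushin domains converging to $(\Omega;a,d)$ as in~\eqref{eq:approx}, and a coupling of their Peano curves $\xi_\delta$ with $\LT_\delta$, with the following property. The curve $\eta^L_\delta$ is obtained from $\xi_\delta$ by replacing disjoint subarcs by single steps, and each of these subarcs comes within $2\delta$ of $(b_\delta c_\delta)$.
\end{proposition}

\begin{proof}
Let $G^*$ be the dual graph, with both free arcs contracted to one root. By duality, $\LT^L_\delta\cup\LT^R_\delta$ is the UST of $G^*$. Delete the edges that end on $(b_\delta c_\delta)$, and let $H$ be the component of the root.

The graph $H$ is the dual graph of a discrete Dobrushin domain with free arc $(d_\delta a_\delta)$. Its wired arc follows $(a_\delta b_\delta)$, then the primal edges alongside $(b_\delta c_\delta)$, then $(c_\delta d_\delta)$, and skips any closed loops on the way. These loops have diameter $O(\delta)$, since $\partial\Omega$ is simple and $C^1$. So \eqref{eq:approx} holds.

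Let $\LS$ be the UST of $H$, coupled as in Theorem~\ref{thm:fm}, and let $\xi_\delta$ be its contour. All edges of $\LT^L_\delta$ lie in $H$, so $\LT^L_\delta$ is a subtree of $\LS$. The contour of $\LT^L_\delta$ is obtained from $\xi_\delta$ by skipping the tour of each subtree of $\LS$ that hangs off $\LT^L_\delta$.

Such a hanging subtree contains a vertex of $\LT^R_\delta$. Follow the path in $\LT^R_\delta$ from this vertex to $(b_\delta c_\delta)$. Except for its last edge, the path lies in $H$, hence in $\LS$, and it avoids $\LT^L_\delta$. So it stays in the hanging subtree, which therefore contains a neighbor of $(b_\delta c_\delta)$.
\end{proof}

\begin{corollary}\label{cor:tight}
The triples $(\eta^L_\delta;\gamma_\delta;\eta^R_\delta)$ are tight as $\delta\to0$.
\end{corollary}

\begin{proof}
Let $k_\eps(\eta)$ be the largest $k$ for which there are times $t_0<\dots<t_k$ with $|\eta(t_j)-\eta(t_{j-1})|>\eps$ for all $j$. A bounded set of curves is relatively compact if and only if each $k_\eps$ is bounded on it~\cite[Section~2]{AB99}. The vertices of $\eta^L_\delta$ form a subsequence of those of $\xi_\delta$, and $\eta^L_\delta$ passes the edges of $\gamma_\delta$ in order. So for small $\delta$, both $k_{2\eps}(\eta^L_\delta)$ and $k_{2\eps}(\gamma_\delta)$ are at most $k_\eps(\xi_\delta)$. The latter is tight by Theorem~\ref{thm:lsw}(1).
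\end{proof}

To describe the subsequential limits, we need one estimate.

\begin{lemma}\label{lem:away}
We have $\lim_{r\to0}\limsup_{\delta\to0}\PP[\dist(\eta^L_\delta,[bc])<r]=0$.
\end{lemma}

\begin{proof}
As it runs, $\eta^L_\delta$ inspects edges one at a time. It grows a primal cluster from $(a_\delta b_\delta)$ and a dual cluster from $(d_\delta a_\delta)$. Each inspected edge is incident to the primal cluster, and its dual edge is incident to the dual cluster. After $n$ inspections, form $G^n$ from $G_\delta$ by contracting the edges found present and deleting those found absent.

Let $R_n$ be the effective resistance between the wired arcs in $G^n$. By Kirchhoff's formula, $R_n=\mathrm{SF}(G^n)/\mathrm{ST}(G^n)$. Here $\mathrm{ST}$ counts spanning trees, and $\mathrm{SF}$ counts spanning forests with two trees, one for each wired arc. Both counts split as a sum over the two states of the next edge, and a state has conditional probability $\mathrm{ST}(G^{n+1})/\mathrm{ST}(G^n)$. Hence $R_n$ is a nonnegative supermartingale. By duality, $R_0$ is the conductance between the two free arcs in the dual lattice. A fixed Lipschitz test function shows that it is bounded. Thus
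\begin{equation}\label{eq:maximal}
\PP\big[\max\nolimits_nR_n\ge\lambda\big]\le C/\lambda .
\end{equation}

Call a dual vertex \emph{$r$-close} to an arc if a dual path in $\Omega_\delta$ of diameter at most $r$ joins them. Let $I$ be the half of $(b_\delta c_\delta)$ next to $b_\delta$. Suppose that a vertex $r$-close to $I$ joins the dual cluster before the primal cluster reaches $(c_\delta d_\delta)$. Let $v$ be the first such vertex, found at step $n$. All vertices of the short path from $v$ to $I$ are $r$-close, so none of its edges has been inspected. Together with the explored dual path from $(d_\delta a_\delta)$ to $v$, it forms a crosscut that separates the wired arcs. All contracted edges are on the side of $(a_\delta b_\delta)$, and all edges of $G^n$ that meet the crosscut lie in $B(v,2r)$.

Fix $r_0>0$ smaller than half the distance from $I$ to $(c_\delta d_\delta)$. Define a potential equal to $1$ on the side of $(a_\delta b_\delta)$. On the other side, let it be $1$ in $B(v,2r)$, $0$ outside $B(v,r_0)$, and logarithmic in between. Its energy in $G^n$ is $O(1/\log(1/r))$, so $R_n\ge\log(1/r)/C$. By~\eqref{eq:maximal}, our supposition has probability $O(1/\log(1/r))$. The same bound holds for the time-reversal of $\eta^L_\delta$ and the other half of $(b_\delta c_\delta)$.

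Now suppose that some vertex of $\LT^L_\delta$ is $r$-close to $(b_\delta c_\delta)$. The last vertex of $\LT^L_\delta$ on its short path is also $r$-close, and it borders an edge of $\gamma_\delta$. So $\eta^L_\delta$ finds this vertex before reaching $(c_\delta d_\delta)$, and the time-reversal finds it before reaching $(a_\delta b_\delta)$. One of the two events above therefore occurs. Finally, by~\eqref{eq:approx}, for each $r$ there is $r'>0$ such that, for small $\delta$, every dual vertex within distance $r'$ of $[bc]$ is $r$-close.
\end{proof}

Apply Proposition~\ref{prop:erase} to both Peano curves. Pass to a subsequence and use Skorokhod's representation, so that all five curves converge almost surely. Denote the limits of $\eta^L_\delta,\gamma_\delta,\eta^R_\delta,\xi_\delta$ by $\eta^L,\gamma,\eta^R,\xi$, and parameterize them by $[0,1]$ without intervals of constancy. Then $\gamma\subset\eta^L\cap\eta^R$, and $\xi$ is an $\SLE_8$ in $\Omega$ from $a$ to $d$.

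\begin{lemma}\label{lem:structure}
Almost surely, the following hold.
\begin{enumerate}
\item[(1)] The curve $\eta^L$ avoids $[bc]$ and visits $d$ only at its end. The set $\Omega\setminus\eta^L$ is connected.
\item[(2)] For all $s<t$, the arc $\eta^L[s,t]$ contains a point of $\Omega\setminus(\eta^L[0,s]\cup\eta^R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:away}, $\dist(\eta^L,[bc])>0$. Each erased subarc of $\xi_\delta$ starts on $\eta^L_\delta$ and comes close to $[bc]$, so its diameter is bounded below. Parameterize the $\xi_\delta$ so that they converge uniformly. Then the erased time intervals have lengths bounded below. Along a further subsequence, depending on the sample, they converge to finitely many disjoint intervals $(s_j,t_j)$. Thus $\eta^L$ is $\xi$ with the loops $\xi[s_j,t_j]$ erased, and each of these loops meets $[bc]$. In particular, $\eta^L$ visits $d$ only at its end.

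Let $V$ be a connected neighborhood of $[bc]$ in $\Omega$ that avoids $\eta^L$. By Lemma~\ref{lem:cells}, each $U(s_j,t_j)$ is connected and meets $V$. These sets avoid $\eta^L$, and their closures cover $\Omega\setminus\eta^L$. So $\Omega\setminus\eta^L$ has a dense connected subset, which proves~(1).

The arc $\eta^L[s,t]$ traces $\xi[s',t']$ for some $s'<t'$ such that $[s',t']$ is disjoint from all $[s_j,t_j]$. Take $z\in U(s',t')$. Then $z\in\eta^L[s,t]\setminus\eta^L[0,s]$. For small $\delta$, the curve $\xi_\delta$ enters a fixed disc around $z$ only during $[s',t']$, and it visits all vertices of $(\frac\delta4+\frac\delta2\Z)^2$ in that disc. All these vertices therefore lie on $\eta^L_\delta$, and none lies on $\eta^R_\delta$. Hence $z\notin\eta^R$.
\end{proof}

\begin{lemma}\label{lem:simple}
Almost surely, $\gamma$ is a simple curve from $(ab)$ to $(cd)$ that otherwise lies in $\Omega$.
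\end{lemma}

\begin{proof}
By Lemma~\ref{lem:structure}(1) and its mirror image, $\gamma$ avoids $[bc]\cup[da]$. Consider the tree $\Theta_\delta=(a_\delta b_\delta)\cup\gamma_\delta\cup(c_\delta d_\delta)$ and its limit $\Theta=[ab]\cup\gamma\cup[cd]$.

Suppose that $\gamma$ has a double point $p$, or visits a point $p\in(ab)\cup(cd)$ at a time in $(0,1)$. Then there are two points of $\Theta_\delta$, both tending to $p$, whose connecting path in $\Theta_\delta$ contains an edge $e_\delta$ of $\gamma_\delta$ that tends to some $q\ne p$. Join the two points by a straight segment, and cut the segment where it meets $\Theta_\delta$. For one of the pieces, the path in $\Theta_\delta$ between its endpoints still contains $e_\delta$. This piece and this path form a Jordan curve $\Gamma_\delta$, which lies within $o(1)$ of $\Theta$.

The two Peano curves pass on opposite sides of $e_\delta$. So one of them, say $\eta^R_\delta$ along a subsequence, passes inside $\Gamma_\delta$. It cannot cross $\Theta_\delta$, so it stays inside $\Gamma_\delta$ until it leaves a fixed small disc around $q$. A further subsequence of these subarcs converges to a nonconstant subarc of $\eta^R$. By the mirror image of Lemma~\ref{lem:structure}(2), this subarc contains a point $z\in\Omega\setminus\eta^L$.

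By Lemma~\ref{lem:structure}(1), we can join $z$ to $(bc)$ within $\Omega\setminus\eta^L$, and continue to infinity outside $\overline\Omega$. This path avoids $\Theta$. Hence a fixed neighborhood of $z$ lies outside $\Gamma_\delta$ for small $\delta$, a contradiction.
\end{proof}

\subsection{UST in quads: harmonic observable}

For a dual vertex $z$, put $u_\delta(z)=\PP[z\in\LT^R_\delta]$. By Wilson's algorithm, this is the probability that the dual random walk from $z$ hits $(b_\delta c_\delta)$ before $(d_\delta a_\delta)$. The next lemma is standard; compare~\cite[Proposition~4.2]{LSW04}.

\begin{lemma}\label{lem:harmonic}
If discrete quads converge to a quad in the Carath\'eodory sense, then $u_\delta\to\Re f$ locally uniformly.
\end{lemma}

\begin{proof}
Let $v_\delta$ be the discrete harmonic conjugate of $u_\delta$ that vanishes on $(a_\delta b_\delta)$. It equals a constant $K_\delta>0$ on $(c_\delta d_\delta)$ and is harmonic at all other vertices of $G_\delta$. Thus $0\le v_\delta\le K_\delta$. Along a subsequence, $(1+K_\delta)^{-1}$ tends to some $\lambda\in[0,1]$, and $(u_\delta+iv_\delta)/(1+K_\delta)$ converges locally uniformly to a bounded holomorphic function $h$.

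Discrete harmonic measure converges under Carath\'eodory convergence~\cite[Section~3]{CS11}. Comparing with the harmonic measures of the four arcs, we find that $\Re h$ equals $0$ on $(da)$ and $\lambda$ on $(bc)$. Likewise, $\Im h$ equals $0$ on $(ab)$ and $1-\lambda$ on $(cd)$. By Schwarz reflection, $h\circ f^{-1}$ extends to an entire function with doubly periodic derivative; the corners are removable because $h$ is bounded. So $h=\lambda f$ and $\lambda K=1-\lambda$. In particular $\lambda>0$, and $u_\delta\to\Re f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We keep the almost surely convergent subsequence. By Lemma~\ref{lem:simple}, $\Omega^L$ and $\Omega^R$ are Jordan domains. We use the fact that if the boundaries of discrete domains converge as curves to a Jordan curve, then the conformal maps from $\HH$ onto them, suitably normalized, converge uniformly~\cite[Corollary~2.4]{Pom92}. Convergence of curves is therefore preserved when we map to $\HH$.

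\begin{lemma}\label{lem:conditional}
Given $\gamma$, the curves $\eta^L$ and $\eta^R$ are independent $\SLE_8$ curves in $\Omega^L$ and $\Omega^R$.
\end{lemma}

\begin{proof}
Given $\gamma_\delta$, the curves $\eta^L_\delta$ and $\eta^R_\delta$ are independent Peano curves in the two Dobrushin domains on either side of $\gamma_\delta$. The boundaries of these domains converge to $\partial\Omega^L$ and $\partial\Omega^R$. By Theorem~\ref{thm:lsw}(2), the two driving functions in these domains converge in law, jointly with $\gamma_\delta$, to independent copies of $\sqrt8B$ that are independent of $\gamma$. We may include them in the almost sure coupling. Since $\gamma\subset\eta^R$, Lemma~\ref{lem:structure} supplies the hypotheses of Lemma~\ref{lem:loewner}(2) for $\eta^L$ in $\Omega^L$. Hence $\eta^L$ is the $\SLE_8$ curve driven by the limiting function, and the same holds for $\eta^R$.
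\end{proof}

We fix the following notation.
\begin{itemize}
\item The conformal map $\phi:\Omega\to\HH$ sends $(a,b,c,d)$ to $(0,x,y,\infty)$.
\item For $s<t$, the arc $\eta^L[s,t]$ meets $\Omega^L\setminus\eta^L[0,s]$, which is connected and has $d$ on its boundary. So the hulls of $\phi(\eta^L)$ are strictly increasing, and Lemma~\ref{lem:loewner}(1) applies. We parameterize $\phi(\eta^L)$ by capacity and let $W$ be its driving function, which is the limit of the discrete ones.
\item The processes $X_t,Y_t,Z_t$ and the time $\tau$ are as in Section~\ref{sec:pre}.
\end{itemize}

\begin{lemma}\label{lem:driving}
Up to time $\tau$, the process $W$ solves~\eqref{eq:sde} with $\nu=0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the first time at which $X_t-W_t\le\eps$, $|W_t|\ge1/\eps$ or $t\ge1/\eps$. These times increase to $\tau$ as $\eps\downarrow0$. For all but countably many $\eps$, their discrete analogues converge to $\sigma$ almost surely. All processes below are stopped at $\sigma$.

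Let $f_t$ map $\HH\setminus K_t$ onto a rectangle of width one, sending the tip, $x$, $y$ and $\infty$ to the corners as $f$ does. Take $z\in\HH$ with $|z|$ large in terms of $\eps$, and dual vertices $z_\delta\to\phi^{-1}(z)$. The conditional probability of $\{z_\delta\in\LT^R_\delta\}$ given an initial segment of $\eta^L_\delta$ is a martingale with values in $[0,1]$. By the domain Markov property, it is the value at $z_\delta$ of the observable of the slit quad. The slit quads converge in the Carath\'eodory sense. By Lemma~\ref{lem:harmonic} and bounded convergence, $\Re f_t(z)$ is a martingale.

The Schwarz--Christoffel formula gives
\[
f_t'(z)=\frac{\pm g_t'(z)}{N_t\sqrt{(g_t(z)-W_t)(g_t(z)-X_t)(g_t(z)-Y_t)}},
\]
where $N_t=N(W_t,X_t,Y_t)$ and
\[
N(w,x,y)=\int_w^x\frac{ds}{\sqrt{(s-w)(x-s)(y-s)}}=\frac{\pi}{\sqrt{y-w}}\,F_0\Big(\frac{x-w}{y-w}\Big).
\]
Put $S_t=W_t+X_t+Y_t$ and $Q_t=W_t^2+X_t^2+Y_t^2$. Since $g_t(z)=z+2t/z+O(z^{-2})$,
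\begin{equation}\label{eq:expansion}
\pm z^{3/2}f_t'(z)=\frac1{N_t}\Big(1+\frac{S_t}{2z}+\frac{S_t^2/8+Q_t/4-5t}{z^2}+O(z^{-3})\Big).
\end{equation}
By the Poisson and Cauchy formulas, the three coefficients are integrals of $\Re f_t$ against fixed kernels. So they are bounded martingales.

Define a probability measure by $d\QQ/d\PP=N_0/N_\sigma$. Under $\QQ$, both $S_t$ and $S_t^2/8+Q_t/4-5t$ are martingales. Hence $W=S-X-Y$ is a semimartingale with $\langle W\rangle=\langle S\rangle$. From $dX_t=2dt/(X_t-W_t)$ and $dY_t=2dt/(Y_t-W_t)$ we get
\[
dQ_t=2W_t\,dS_t+d\langle W\rangle_t+8\,dt .
\]
The second martingale therefore has drift $\frac38d\langle W\rangle_t-3\,dt$, which forces $\langle W\rangle_t=8t$. So $S-S_0$ is $\sqrt8$ times a $\QQ$-Brownian motion; that is, $W$ drives an $\SLE_8(2,2)$ under $\QQ$.

By Girsanov's theorem, returning to $\PP$ adds the drift $8\,\partial_w\log N$. The drift of $W$ under $\PP$ is thus
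\[
\frac2{W_t-X_t}+\frac2{W_t-Y_t}+\frac4{Y_t-W_t}-8\,\frac{F_0'(Z_t)}{F_0(Z_t)}\,\frac{1-Z_t}{Y_t-W_t},
\]
which is the drift in~\eqref{eq:sde}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:conditional}, the ranges of $\eta^L$ and $\eta^R$ are the closures of $\Omega^L$ and $\Omega^R$. Hence $\gamma=\eta^L\cap\eta^R$ and $\Omega\setminus\eta^L=\Omega^R$, and $\eta^L$ determines $\gamma$. Together with Lemmas~\ref{lem:simple} and~\ref{lem:conditional}, this proves (2) and~(3).

An $\SLE_8$ visits every point that it swallows. So $\eta^L$ first meets $[bd]$ at $Y^M$, and by then it has covered $\gamma$. This time is $\tau$, both $b$ and $c$ are swallowed at $\tau$, and $\eta^L[0,\tau]$ determines $\gamma$. By the strong Markov property of $\SLE_8$ in $\Omega^L$, the rest of $\eta^L$ is an $\SLE_8$ in the remaining domain. Together with Lemma~\ref{lem:driving} and uniqueness for~\eqref{eq:sde}, this proves~(1).

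All subsequential limits thus have the same law, and Corollary~\ref{cor:tight} gives the convergence.
\end{proof}

\section{Continuity and reversibility of $\hSLE_8(\nu)$}

The passage from $\nu=0$ to $\nu>0$ is the reweighting argument of~\cite[Section~3.3]{HLW20}.

\begin{proof}[Proof of Theorem~\ref{thm:hsle}]
By conformal invariance we may work in a disc $\Omega$. For $\nu=0$, Theorem~\ref{thm:main} gives continuity. Applied to the time-reversal of $\eta^L_\delta$, it gives reversibility.

Let $\nu>0$. By~\eqref{eq:weight}, up to time $\tau$ the process $\hSLE_8(\nu)$ is $\eta^L$ weighted by the local martingale
\[
M^\nu_t/M^0_t=J_t^{\nu^2/32}\,Z_t^{\nu/8}\,F_\nu(Z_t)/F_0(Z_t).
\]
Here $J_t$ is the boundary Poisson kernel between $x$ and $y$ in $\HH\setminus K_t$. It decreases, as $t\uparrow\tau$, to the corresponding kernel $J_\tau>0$ of $\phi(\Omega^R)$. Each $F_\nu(z)$ is asymptotic to a positive multiple of $\log\frac1{1-z}$ as $z\uparrow1$~\cite[15.3.10]{AS92}. So $F_\nu/F_0$ is bounded, with a positive limit at $1$, and the weight is a bounded martingale.

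As $t\uparrow\tau$, the unvisited part of $\gamma$ shrinks to $Y^M$. Hence the extremal distance in the slit domain between its two free arcs tends to infinity, which means that $Z_t\to1$. Therefore $\hSLE_8(\nu)$ is absolutely continuous with respect to $\hSLE_8$, with density proportional to $(J_\tau/J_0)^{\nu^2/32}$. This gives continuity. The ratio $J_\tau/J_0$ compares the Poisson kernels between $b$ and $c$ in $\Omega\setminus\eta^L$ and in $\Omega$. It is conformally invariant and depends only on the range of the curve, so reversibility is preserved.
\end{proof}

\section{Convergence of LERW in quads}\label{sec:lerw}

This section uses one more input, the boundary Harnack principle of~\cite[Corollary~3.8]{CW21}. Suppose that two positive harmonic functions on a simply connected subgraph of $\delta\Z^2$ vanish on the boundary within distance $r$ of a boundary point. On the part of the domain cut off around that point by the circle of radius $\eps r$, their ratio is constant up to a factor $1+o(1)$ as $\eps\to0$. This holds uniformly in the domain and in $\delta$.

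From now on, $W$ and $g_t$ describe the simple curve $\phi(\gamma)$, to which Lemma~\ref{lem:loewner}(1) applies. We let $T$ be its terminal time, and identify $a,b,c$ with their images in $\R$. We let $f_t$ be the rectangle map of the quad $(\Omega\setminus\gamma[0,t];a,b,c,d)$, and $K(t)$ the height of the rectangle.

\subsection{The pair of random points $(X^M,Y^M)$}

\begin{lemma}\label{lem:exit}
The point $f(X^M)$ is uniform on $(0,1)$. For $t\ge0$, given $\gamma[0,t]$ and on the event $t<T$, the point $\Re f_t(Y^M)$ has density $\rho_{K(t)}(f_t(\gamma(t)),\cdot)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:harmonic} gives $\PP[z\in\Omega^R]\le\Re f(z)\le1-\PP[z\in\Omega^L]$. Letting $z$ tend to a point $p\in(ab)$, we get $\PP[X^M\in(ap)]\le f(p)\le\PP[X^M\in(ap]]$. This is the first claim.

Let $\chi$ be a smooth positive function on the plane. Let $h^\chi_\delta$ equal $\chi$ on $(c_\delta d_\delta)$, vanish on $(a_\delta b_\delta)\cup\gamma_\delta[0,n]$, and be harmonic at the other primal vertices. Given $\gamma_\delta[0,n]$, the rest of the branch is the branch of the slit quad, conditioned to start at $\gamma_\delta(n)$. By Wilson's algorithm, its first edge and its endpoint $Y_\delta$ are those of a random walk excursion between the wired arcs. Hence
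\begin{equation}\label{eq:ratio}
\E\big[\chi(Y_\delta)\mid\gamma_\delta[0,n]\big]=\sum_{v\sim\gamma_\delta(n)}h^\chi_\delta(v)\Big/\sum_{v\sim\gamma_\delta(n)}h^1_\delta(v).
\end{equation}

Let $n$ be the first step with capacity at least $t$. The functions $h^\chi_\delta$ are bounded, and comparison with a smooth extension of their boundary values shows that their energies are bounded. A subsequential limit $h^\chi$ is therefore harmonic with finite energy. It takes the prescribed values on the wired arcs by the discrete Beurling estimate~\cite[Proposition~2.11]{CS11}. For smooth $\psi$ vanishing near the wired arcs, we have $\sum\nabla h^\chi_\delta\cdot\nabla\psi=0$. This identity passes to the limit, because a thin boundary layer contributes little by Cauchy--Schwarz. The result is the weak Neumann condition on the free arcs, which is conformally invariant.

So $h^\chi\circ f_t^{-1}$ extends by even reflection to the strip of height $K=K(t)$, where it is given by the Poisson integral. In particular, $h^1=\Im f_t/K$. The Poisson kernel of the strip with pole $y+iK$ has normal derivative $\frac{\pi}{4K^2}\cosh^{-2}(\frac\pi{2K}(x-y))$ at the real point $x$. Summing over the reflections of $y$, we see that at the tip
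\[
\frac{h^\chi}{h^1}\longrightarrow\int_0^1\chi\big(f_t^{-1}(y+iK)\big)\,\rho_K\big(f_t(\gamma(t)),y\big)\,dy .
\]
By the boundary Harnack principle, \eqref{eq:ratio} has the same limit. Bounded convergence completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lerw}}

We first rewrite $\rho_K$ in the quad $(\HH;a,b,c,\infty)$. Put $q(s)=\sqrt{(s-a)(s-b)(s-c)}$. For $w\in(a,b)$ and $s>c$, put $p(s;w)=\rho_K(f(w),\Re f(s))\,|f'(s)|$.

\begin{lemma}\label{lem:algebraic}
There are smooth functions $\alpha>0$, $\beta_1$ and $\beta_0$ of $(a,b,c)$ alone such that
\begin{equation}\label{eq:algebraic}
p(s;w)=\alpha\,\partial_s\frac{q(s)}{s-w}+\frac{\beta_1s+\beta_0}{q(s)} .
\end{equation}
\end{lemma}

\begin{proof}
The inverse $s(\zeta)$ of $f$ extends by reflection to an even elliptic function with periods $2$ and $2iK$, whose only pole is a double pole at $iK$. Put $x=f(w)$. By~\eqref{eq:rho}, $\rho_K(x,\zeta-iK)$ is an even elliptic function with the same periods. Its only poles are at $\pm x$, with principal parts $-\frac K\pi(\zeta\mp x)^{-2}$. So
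\[
\rho_K(x,\zeta-iK)-\frac K\pi\,\partial_\zeta^2\log\big(s(\zeta)-w\big)
\]
has a single double pole, at $iK$, and is therefore an affine function of $s(\zeta)$. Its principal part does not depend on $w$. Neither does its mean over a horizontal period, since the first term has mean $1$ and the second is the derivative of a periodic function. So the affine function does not depend on $w$. Finally, $\partial_\zeta=\pm Nq(s)\partial_s$ with $N=N(a,b,c)$, which gives~\eqref{eq:algebraic} with $\alpha=KN/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lerw}]
Lemma~\ref{lem:exit} at $t=0$ gives the law of the endpoints. Let a subscript $t$ indicate that $(a,b,c)$ is replaced by $(a_t,b_t,c_t)=(g_t(a),g_t(b),g_t(c))$. By Lemma~\ref{lem:exit}, the conditional density of $\phi(Y^M)$ at $s>c$ is $g_t'(s)\,p_t(g_t(s);W_t)$. So this process is a local martingale for $t<T$.

As $s\to\infty$, we have $q\,\partial_s(q/(s-w))=(s-w)/2+O(1/s)$. Since $p$ is integrable, $\beta_1=-\alpha/2$ and $s^{3/2}p(s;w)\to\beta_0-\alpha w/2$. Hence $\beta_{0,t}-\alpha_tW_t/2$ is a local martingale. The coefficients are $C^1$ in $t$, so $W$ is a semimartingale. Let $L$ be its finite-variation part.

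By~\eqref{eq:algebraic}, the conditional density has a primitive in $s$ of the form
\[
\Phi_t(s)=\alpha_t\,\frac{q_t(v)}{v-W_t}+\Psi_t(v),\qquad v=g_t(s),
\]
where $\Psi_t$ depends only on $(a_t,b_t,c_t)$ and continues analytically through $\HH$ across $(a_t,b_t)$. By It\^o's formula, the drift of $\Phi_t(s)$ is
\[
\alpha_t\,\frac{q_t(v)\,(d\langle W\rangle_t-2\,dt)}{(v-W_t)^3}+\alpha_t\,\frac{q_t(v)\,dL_t+2q_t'(v)\,dt}{(v-W_t)^2}+E_t(v)\,dt,
\]
where $E_t$ continues in the same way, with at most a simple pole at $W_t$.

The differences $\Phi_t(s)-\Phi_t(s')$ are local martingales. Take densities with respect to $dt+d\langle W\rangle_t+|dL_t|$. At almost every time, the drift is then the same for all rational $s$, and hence constant in $v$. By analytic continuation, the poles of order three and two at $v=W_t$ vanish. This gives
\[
d\langle W\rangle_t=2\,dt,\qquad dL_t=-2\,\frac{q_t'(W_t)}{q_t(W_t)}\,dt=-\frac{dt}{W_t-a_t}-\frac{dt}{W_t-b_t}-\frac{dt}{W_t-c_t}.
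\]
So, given $X^M$, the curve $\gamma$ is an $\SLE_2(-1;-1,-1)$ aimed at $d$, with force points $(a;b,c)$. By the coordinate change of~\cite{SW05}, aiming it at a point of $(cd)$ instead adds a force point of weight $(2-6)+3=-1$ at $d$. This is the process in the theorem.
\end{proof}

\end{document}
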